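\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the exit time lower bound on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Telcs states that on a weighted graph the elliptic Harnack
inequality implies a lower bound for the probability of leaving a ball in a
given time. We give a short, self-contained proof. It rests on one inequality
for the Green kernel at three points, and uses no resistance estimate and no
comparison of the Green kernel on spheres. The same argument gives Telcs's
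off-diagonal lower bounds for the transition probability.
\end{abstract}

\section{Introduction}

Off-diagonal lower bounds for heat kernels are usually proved by chaining.
The classical argument of Aronson \cite{A} needs control of the volume of
balls. Telcs \cite{T} replaced it by a chain of hitting times, which needs no
such control. His main result concerns the exit time $T_{x,R}$ of a random walk
from the ball $B(x,R)$.

Let us describe it first in the case when the mean exit time satisfies
$E(x,R)\simeq R^{\beta}$ for $R\geq 1$, as it does on many fractal graphs.
Then the estimate
\begin{equation}
\mathbb{P}_{x}(T_{x,R}<n)\leq C\exp \left( -c\left( \frac{R^{\beta }}{n}
\right) ^{\frac{1}{\beta -1}}\right)  \label{introU}
\end{equation}
is well known (cf. \cite{BP}, \cite{GT1}). According to \cite{T}, the elliptic
Harnack inequality gives the matching bound
\begin{equation}
\mathbb{P}_{x}(T_{x,R}<n)\geq c\exp \left( -C\left( \frac{R^{\beta }}{n}
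\right) ^{\frac{1}{\beta -1}}\right)  \label{introL}
\end{equation}
for integers $n>R$. In the general form of the lower bound nothing is assumed
about the mean exit time, and the exponent depends only on its values along the
shortest paths to one distant vertex. We prove this general form.

The known route to (\ref{introL}) has three stages. First, the values of the
Green kernel on a sphere around its pole are shown to be comparable. This is
due to Barlow \cite[Theorem 2]{B}, following Grigor'yan and Telcs \cite{GT2}.
Second, one deduces that a nearby ball is hit with probability bounded from
below. In \cite{T} this is done by comparing resistances of annuli. Barlow and
Murugan \cite[Section 3]{BM} do it more directly, with the equilibrium measure
and the maximum principle. Third, the walk is led through a chain of balls. For
the general form this stage needs a further argument. The duration of a link is
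bounded in \cite{T} by a mean exit time from the vertex where the link starts,
and that vertex need not lie on a shortest path. (In the version for diffusions
\cite{T2} the exponent involves the supremum of the mean exit times over a
whole ball.)

We use two observations instead. The first is that a shortest path from a vertex
to the \emph{nearer} of two others stays away from the farther one. Since the
Green kernel is symmetric, the farther one can be taken as its pole. This
replaces the first two stages by a few lines, with no case analysis
(Lemma \ref{ltransfer}). The lemma applies to an arbitrary subset of a sphere,
so we are free to choose the targets of the chain. The second observation is that
half of each sphere, in the sense of harmonic measure, consists of vertices
whose mean exit time is at most twice that of the centre. We take these halves
as targets (Proposition \ref{pchain}).

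Several ingredients are borrowed. The combination of symmetry with a Harnack
chain comes from \cite{B}. The termwise comparison of two Green potentials is
used for balls in \cite{BM}. Chaining hitting times, with Markov's inequality
controlling each link, is the idea of \cite{T}. No result of these papers is
used in the proofs.

Section \ref{sdef} fixes the notation. Section \ref{sexit} contains the main
theorem and its proof. In Section \ref{sheat}, which is not needed for the main
theorem, we recover the heat kernel bounds of \cite{T}.

\section{Basic notions}

\label{sdef}Let $\Gamma $ be an infinite connected graph with weights
$\mu _{x,y}=\mu _{y,x}>0$ on its edges, and let
$\mu (x)=\sum_{y\sim x}\mu _{x,y}$. The random walk $X_{n}$ has transition
probabilities $P(x,y)=\mu _{x,y}/\mu (x)$. We put
\begin{equation*}
p_{n}(x,y)=\frac{\mathbb{P}_{x}(X_{n}=y)}{\mu (y)},\qquad
\widetilde{p}_{n}=p_{n}+p_{n+1}.
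\end{equation*}
Throughout we assume that for some $p_{0}>0$
\begin{equation}
P(x,y)\geq p_{0}\quad \text{whenever }x\sim y.  \tag{$p_{0}$}
\end{equation}
In particular the degrees are bounded. With $d$ the graph distance, we write
\begin{equation*}
B(x,R)=\{y:d(x,y)<R\},\qquad S(x,R)=\{y:d(x,y)=R\}
\end{equation*}
and $V(x,R)=\mu (B(x,R))$. The set of vertices on shortest paths from $x$ to
$y$ is $\pi _{x,y}$.

\begin{definition}
For $A\subset \Gamma $ let $T_{A}=\inf \{t\geq 0:X_{t}\notin A\}$ and
$\tau _{A}=\inf \{t\geq 0:X_{t}\in A\}$. We write $T_{x,R}=T_{B(x,R)}$,
$\tau _{x}=\tau _{\{x\}}$ and
\begin{equation*}
E_{y}(A)=\mathbb{E}_{y}T_{A},\qquad E(x,R)=E_{x}(B(x,R)).
\end{equation*}
Condition $(\overline{E})$ holds if there is a constant $C_{E}$ such that
$E_{y}(B(x,R))\leq C_{E}E(x,R)$ for all $x\in \Gamma $, $R>0$ and
$y\in B(x,R)$.
\end{definition}

\begin{definition}
A function $u$ is harmonic in $A$ if $u(x)=\sum_{y}P(x,y)u(y)$ for $x\in A$.
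The elliptic Harnack inequality $(H)$ holds if there is a constant $C_{H}$ such
that, for all $x\in \Gamma $, $R>0$ and all $u\geq 0$ harmonic in $B(x,2R)$,
\begin{equation*}
\max_{B(x,R)}u\leq C_{H}\min_{B(x,R)}u.
\end{equation*}
\end{definition}

The exponents are those of \cite{T}. As there, they involve a small constant
$q>0$ and a large constant $Q$, which are fixed in the proofs.

\begin{definition}
\label{dexp}Let $k(x,n,R)$ be the largest integer $1\leq k\leq R$ with
\begin{equation}
\frac{n}{k}\leq q\min_{z\in B(x,R)}E\left( z,\frac{R}{k}\right) ,  \label{defk}
\end{equation}
or $1$ if there is none. Let $l_{9}(x,y,n,R)$ be the smallest integer $l\geq 1$
with
\begin{equation}
\frac{n}{l}\geq Q\max_{z\in \pi _{x,y}}E\left( z,\frac{9R}{l}\right) ,
\label{defl}
\end{equation}
or $R$ if there is none. If $2R$ is an integer, so that $S(x,2R)$ is not empty,
let
\begin{equation*}
\nu (x,n,R)=\min_{y\in S(x,2R)}l_{9}(x,y,n,R).
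\end{equation*}
\end{definition}

\begin{definition}
The Green kernel of a finite set $B$ is
\begin{equation*}
g^{B}(x,y)=\frac{1}{\mu (y)}\sum_{t\geq 0}\mathbb{P}_{x}(X_{t}=y,\ t<T_{B}).
\end{equation*}
\end{definition}

This kernel is non-negative and symmetric, and $g^{B}(\cdot ,y)$ is harmonic in
$B\setminus \{y\}$. If $A\subset B$, then summing over the time and place of the
last visit to $A$ before $T_{B}$ gives
\begin{equation}
\mathbb{P}_{w}(\tau _{A}<T_{B})=\sum_{y\in A}g^{B}(w,y)\,\eta (y),
\label{last}
\end{equation}
where $\eta (y)=\mu (y)\mathbb{P}_{y}(X_{t}\notin A\text{ for }0<t<T_{B})\geq 0$
does not depend on $w$.

\section{The distribution of the exit time}

\label{sexit}The following is the main theorem of \cite{T}. Its substance is
the second part.

\begin{theorem}
\label{tmain}Let $(\Gamma ,\mu )$ satisfy $(p_{0})$.

1. Under $(\overline{E})$ there are $c,C>0$ such that for all $x\in \Gamma $
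and $n\geq R>0$
\begin{equation*}
\mathbb{P}_{x}(T_{x,R}<n)\leq C\exp \left( -ck(x,n,R)\right) .
\end{equation*}

2. Under $(H)$ there is a $C>0$, depending only on $p_{0}$ and $C_{H}$, such
that for all $x\in \Gamma $, all $R>0$ with $2R\in \mathbb{N}$ and all integers
$n>\lceil R\rceil $
\begin{equation*}
\mathbb{P}_{x}(T_{x,R}<n)\geq \exp \left( -C\nu (x,n,R)\right) .
\end{equation*}
For $n=\lceil R\rceil $ the same bound holds for $\mathbb{P}_{x}(T_{x,R}\leq n)$.
\end{theorem}

\begin{remark}
Two conventions left implicit in \cite{T} are spelled out here. The value
$n=\lceil R\rceil $ has to be treated separately, because
$T_{x,R}\geq \lceil R\rceil $. The restriction $k\leq R$ in
Definition \ref{dexp} is needed because $E(z,s)=1$ for $s\leq 1$, so that every
large $k$ satisfies (\ref{defk}).
\end{remark}

From now on $K=C_{H}^{41}$. The Harnack inequality is used only in the next
lemma.

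\begin{lemma}
\label{ltransfer}Assume $(H)$. Let $r\geq 8$ be an integer, let
$3r\leq d(v,z)\leq 5r$, and let $B\supset B(v,8r)$ be finite. Then for every
$A\subset S(z,r)$
\begin{equation*}
\mathbb{P}_{v}(\tau _{A}<T_{B})\geq \frac{1}{K}\,\mathbb{P}_{z}(\tau _{A}<T_{B}).
\end{equation*}
\end{lemma}

\begin{proof}
Write $g=g^{B}$. By (\ref{last}) it is enough to show that
$g(z,y)\leq Kg(v,y)$ for $y\in S(z,r)$. Name the two vertices $y,z$ as $a,b$ in
such a way that $d(v,a)\leq d(v,b)$. If $w$ is on a shortest path from $v$ to
$a$, then
\begin{equation*}
d(w,b)\geq d(v,b)-d(v,w)\geq d(v,a)-d(v,w)=d(w,a).
\end{equation*}
As $d(a,b)=r$, this forces $d(w,b)\geq r/2$. Hence $g(\cdot ,b)$ is harmonic in
$B(w,r/2)$ for each such $w$. The path has length at most $5r$, so it splits
into at most $40$ pieces of length at most $\lceil r/8\rceil <r/4$. We apply
$(H)$ once for each piece, and once more to $g(v,\cdot )$, which is harmonic in
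$B(z,3r)$. By symmetry of $g$ this gives
\begin{equation*}
g(z,y)=g(a,b)\leq C_{H}^{40}\,g(v,b)\leq C_{H}^{41}\,g(v,y),
\end{equation*}
as required.
\end{proof}

\begin{proposition}
\label{pchain}Assume $(H)$. Let $r\geq 8$ be an integer and let
$x_{0},\dots ,x_{N}$, $N\geq 1$, satisfy $d(x_{i},x_{i+1})=4r$. Then
\begin{equation*}
\mathbb{P}_{x_{0}}\left( \tau _{S(x_{N},r)}<8K\sum_{i=0}^{N-1}E(x_{i},9r)\right)
\geq (4K)^{-N}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $B_{i}=B(x_{i},9r)$ and $E_{i}=E(x_{i},9r)$. The targets are
$A_{0}=\{x_{0}\}$ and
\begin{equation*}
A_{i}=\{v\in S(x_{i},r):E_{v}(B_{i})\leq 2E_{i}\},\qquad 1\leq i\leq N.
\end{equation*}
Let $i\geq 1$, start the walk at $x_{i}$, and let $\xi $ be the first vertex of
$S(x_{i},r)$ that it visits. By the strong Markov property the mean of
$E_{\xi }(B_{i})$ is at most $E_{i}$. So, by Markov's inequality,
$\xi \in A_{i}$ with probability at least $1/2$. The walk reaches $\xi $ without
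leaving $B_{i-1}$, and therefore
\begin{equation*}
\mathbb{P}_{x_{i}}(\tau _{A_{i}}<T_{B_{i-1}})\geq \frac{1}{2}.
\end{equation*}
Now let $v\in A_{i-1}$. Since $d(v,x_{i-1})\leq r$, Lemma \ref{ltransfer}
applies with $z=x_{i}$ and $B=B_{i-1}$. Using it together with
$E_{v}(B_{i-1})\leq 2E_{i-1}$, we get
\begin{align*}
\mathbb{P}_{v}(\tau _{A_{i}}<8KE_{i-1})
&\geq \mathbb{P}_{v}(\tau _{A_{i}}<T_{B_{i-1}})
-\mathbb{P}_{v}(T_{B_{i-1}}>8KE_{i-1}) \\
&\geq \frac{1}{2K}-\frac{1}{4K}=\frac{1}{4K}.
\end{align*}
The strong Markov property at the successive hits of $A_{1},\dots ,A_{N-1}$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}, part 2]
Fix $Q\geq 8K$. Choose $y\in S(x,2R)$ with $l:=l_{9}(x,y,n,R)=\nu (x,n,R)$, and
a shortest path from $x$ to $y$.

If $l>R/24$, the walk follows the first $\lceil R\rceil \leq 24l$ edges of this
path with probability at least $p_{0}^{24l}$, and then
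$T_{x,R}=\lceil R\rceil $.

If $l\leq R/24$, then (\ref{defl}) holds, and $r=\lceil R/(3l)\rceil $ satisfies
$8\leq r\leq R/(2l)$. So the path contains vertices $x_{0},\dots ,x_{l}$ with
$d(x,x_{i})=4ri$. The sphere $S(x_{l},r)$ lies outside $B(x,R)$, because
$4rl-r\geq 3rl\geq R$. Also $8K\sum_{i<l}E(x_{i},9r)\leq n$ by (\ref{defl}).
Proposition \ref{pchain} gives $\mathbb{P}_{x}(T_{x,R}<n)\geq (4K)^{-l}$.

Thus $C=\max \{24\log (1/p_{0}),\log 4K\}$ works in both cases.
\end{proof}

The upper bound is standard (cf. \cite{GT1}, \cite{T1}). We include a proof for
completeness.\medskip

\begin{proof}[Proof of Theorem \ref{tmain}, part 1]
The Markov property at time $\lfloor t\rfloor $ and $(\overline{E})$ give
$E(z,s)\leq t+\mathbb{P}_{z}(T_{z,s}>t)\,C_{E}E(z,s)$. Hence
\begin{equation}
\mathbb{P}_{z}\left( T_{z,s}>\tfrac{1}{2}E(z,s)\right) \geq \frac{1}{2C_{E}}.
\label{survive}
\end{equation}
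We may assume that $k=k(x,n,R)>1$, so that (\ref{defk}) holds. Put
$s=R/k\geq 1$ and $m=\min_{z\in B(x,R)}E(z,s)$. By (\ref{survive}), for
$z\in B(x,R)$,
\begin{equation*}
\mathbb{E}_{z}e^{-T_{z,s}/m}\leq 1-\frac{1-e^{-1/2}}{2C_{E}}=:e^{-\alpha }.
\end{equation*}
Let $\sigma _{0}=0$, and let $\sigma _{j+1}$ be the first time after
$\sigma _{j}$ at which the walk is outside $B(X_{\sigma _{j}},s)$. Each of these
exits displaces the walk by $\lceil s\rceil \leq 2s$. With
$N=\lceil k/2\rceil $, it follows that $d(x,X_{t})<(2N-1)s\leq R$ for
$t<\sigma _{N}$. So $T_{x,R}\geq \sigma _{N}$, and the strong Markov property
yields
\begin{equation*}
\mathbb{P}_{x}(T_{x,R}<n)\leq e^{n/m}\,\mathbb{E}_{x}e^{-\sigma _{N}/m}
\leq e^{qk-\alpha k/2}.
\end{equation*}
It remains to fix $q\leq \alpha /4$.
\end{proof}

\section{Lower bound for the heat kernel}

\label{sheat}Let $e(x,n)=\min \{\rho \in \mathbb{N}:E(x,\rho )\geq n\}$. The
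graph is called very strongly recurrent if there is a $c_{0}>0$ such that
$\mathbb{P}_{v}(\tau _{x}<T_{x,2t})\geq c_{0}$ whenever $d(v,x)=t\geq 1$. Such
graphs satisfy $(H)$ (see \cite{B1}), so the next statement contains both
off-diagonal theorems of \cite{T}. The proof follows the plan of that paper, with
Lemma \ref{ltransfer} and Proposition \ref{pchain} as its tools.

\begin{theorem}
Assume $(p_{0})$, $(\overline{E})$ and $(H)$, and let $Q$ be large enough. There
are $c,C,D>0$ such that for $x\neq y$ and $n\geq d=d(x,y)$, with
$l=l_{9}(x,y,n/2,d)$,
\begin{equation*}
\widetilde{p}_{n}(x,y)\geq \frac{c}{V(x,e(x,n))}
\left( \frac{d}{3l}\right) ^{-D}e^{-Cl}.
\end{equation*}
If the graph is very strongly recurrent, the estimate holds with $D=0$.
\end{theorem}

\begin{proof}
Let $\rho =e(x,n)$ and $2j\leq n$. By the Cauchy--Schwarz inequality and
(\ref{survive}),
\begin{equation*}
p_{2j}(x,x)=\sum_{w}p_{j}(x,w)^{2}\mu (w)\geq
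\frac{\mathbb{P}_{x}(T_{x,\rho }>j)^{2}}{V(x,\rho )}\geq \frac{c}{V(x,\rho )}.
\end{equation*}
Decomposing at the first visit to $x$, we obtain
\begin{equation*}
\widetilde{p}_{n}(y,x)\geq \sum_{i=1}^{n}\mathbb{P}_{y}(\tau _{x}=i)\,
\widetilde{p}_{n-i}(x,x)\geq \frac{c\,\mathbb{P}_{y}(\tau _{x}\leq n)}{V(x,\rho )}.
\end{equation*}
It remains to bound $\mathbb{P}_{y}(\tau _{x}\leq n)$ from below. If $l>d/32$,
this probability is at least $p_{0}^{32l}$, which suffices since
$(d/3l)^{-D}\leq e^{3Dl}$.

Let $l\leq d/32$. Put $r=\lfloor d/(4l)\rfloor \geq 8$ and
$M=\max_{z\in \pi _{x,y}}E(z,9d/l)$, so that $1\leq M\leq n/(2Ql)$. Apply
Proposition \ref{pchain} along a shortest path from $y$ to $x$, with
$N=\lfloor d/(4r)\rfloor \leq 2l$. With probability at least $(4K)^{-2l}$ the
walk enters $B(x,5r)$ within time $16KlM$.

Suppose now that the walk is at distance $t$ from $x$, where $24\leq t<5r$. Use
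Lemma \ref{ltransfer} with centre $x$, radius $\lfloor t/3\rfloor $, the whole
sphere as $A$, and $B=B(x,4t)$. By Markov's inequality, with probability at
least $1/(2K)$ the distance drops to $\lfloor t/3\rfloor $ within time
$2KC_{E}E(x,4t)$. After at most $\log _{3}5r$ such steps the distance is below
$24$, and then the walk goes straight to $x$ with probability at least
$p_{0}^{24}$.

The durations of these steps decrease geometrically. Indeed, for
$s\in \mathbb{N}$ and $w\in S(x,s)$ we have
$B(x,s)\subset B(w,2s)\subset B(x,3s)$, so $(\overline{E})$ gives
$E(x,s)\leq C_{E}E_{w}(B(x,3s))$. The strong Markov property at $T_{x,s}$ then
shows that $E(x,3s)\geq (1+1/C_{E})E(x,s)$. As $E(x,20r)\leq M$, the whole
journey from $y$ to $x$ takes time at most
\begin{equation*}
\left( 16K+2KC_{E}(1+C_{E})+24\right) lM,
\end{equation*}
which is at most $n$ for large $Q$. Its probability is at least
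$p_{0}^{24}(4K)^{-2l}(5r)^{-D}$ with $D=\log _{3}2K$, and $r\leq d/(3l)$.

In the very strongly recurrent case one step replaces the shrinking spheres.
From any vertex of $B(x,5r)$ the walk hits $x$ within time $2C_{E}M/c_{0}$ with
probability at least $c_{0}/2$, again by Markov's inequality. This gives $D=0$.
\end{proof}

\end{document}
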